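\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\def\R{\mathbb R}
\def\ep{\epsilon}
\def\de{\delta}
\def\na{\nabla}
\def\De{\Delta}
\def\pa{\partial}
\def\C{\mathcal C}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\RR{\mathcal R}
\def\one{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Kirchhoff equations with convex potentials]{Uniqueness of positive solutions to singularly perturbed Kirchhoff equations with convex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Kirchhoff problem
\[
-\Big(\ep^2a+\ep b\int_{\R^3}|\na u|^2\Big)\De u+V(x)u=u^p,\qquad u>0\quad\text{in }\R^3,
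\]
where $a>0$, $b\ge0$, $1<p<5$ and $\ep$ is small. We prove that exactly one solution concentrates at a strict local minimum near which $V$ is convex, and that this solution is nondegenerate. The well may be nonsmooth, anisotropic or infinitely flat, and nothing is assumed about the energy, the profile or the number of peaks of the solutions. The result also covers the wells treated by Li, Luo, Peng, Wang and Xiang. If $V$ is convex on $\R^3$ and comparable to $(1+|x|)^m$, we show that the problem has exactly one positive solution altogether if and only if $b=0$ or $(3-p)m\le p-1$.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $a>0$, $b\ge0$ and $1<p<5$. This paper is about the number of solutions of
\begin{equation}\label{K}
-\Big(\ep^2a+\ep b\int_{\R^3}|\na u|^2\Big)\De u+V(x)u=u^p,\qquad u>0,\quad u\in H^1(\R^3),
\end{equation}
for small $\ep>0$. The nonlocal coefficient comes from Kirchhoff's model of a vibrating string. For $b=0$, \eqref{K} is the semiclassical Schr\"odinger equation studied by Floer and Weinstein \cite{FW} and many others.

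Concentrating solutions of \eqref{K} were first obtained by variational methods, see \cite{HZ,FIS}. Li, Luo, Peng, Wang and Xiang \cite{LLPWX} proved that the limiting equation has a unique positive radial solution $U$, and that $U$ is nondegenerate. They then constructed solutions of the form
\begin{equation}\label{form}
u_\ep=U\Big(\frac{x-x_\ep}{\ep}\Big)+\varphi_\ep,\qquad x_\ep\to x_0,\qquad \int(\ep^2|\na\varphi_\ep|^2+\varphi_\ep^2)=o(\ep^3),
\end{equation}
at a strict local minimum $x_0$ of a bounded potential. Their local uniqueness theorem \cite[Theorem 1.4]{LLPWX} says that two such solutions coincide if $V\in C^1$ and
\begin{equation}\label{power}
V(x)=V(x_0)+\sum_{i=1}^3c_i|x_i-x_{0,i}|^m+V_1(x),\qquad V_1(x_0)=0,\quad \na V_1=O(|x-x_0|^m),
\end{equation}
with $m>1$ and $c_i>0$. Li, Niu and Xiang \cite{LNX} extended this to several separated peaks. Deng, Shuai and Zhong \cite{DSZ} transferred existence and multiplicity results from the Schr\"odinger equation to general Kirchhoff equations.

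For $b=0$, Grossi \cite{Gr} counted single-peak solutions when $\na V$ has a homogeneous leading part. Local uniqueness at other kinds of degenerate critical points was proved in \cite{CLL,LTZ,LPPZ}. Kang and Wei \cite{KW} showed that a fixed number of peaks can cluster at a local maximum of $V$, but not at a nondegenerate local minimum.

As far as we know, all these uniqueness theorems have two limitations. They require a power-type expansion of $V$, and they only compare solutions already known to consist of a given number of peaks. We remove both limitations for convex wells.

\subsection{Local uniqueness results}
We use the following conditions.
\begin{itemize}
\item[(H1)] $V$ is continuous and $V_*:=\inf_{\R^3}V>0$.
\item[(H2)] $x_0$ is a strict local minimum point of $V$, and $V$ is convex near $x_0$.
\item[(H2$'$)] Near $x_0$ we have $V=V(x_0)+V_0+V_1$. Here $V_0$ is convex, $c|x-x_0|^m\le V_0\le C|x-x_0|^m$ for some $m\ge1$, and $V_1$ is Lipschitz with $V_1(x_0)=0$ and $\na V_1=o(|x-x_0|^{m-1})$.
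\end{itemize}
Condition \eqref{power} is a special case of (H2$'$). We call a solution \emph{nondegenerate} if the linearization of \eqref{K}, including the nonlocal term, has trivial kernel in $\{\varphi\in H^1:\int V\varphi^2<\infty\}$.

\begin{theorem}\label{T1}
Assume (H1), and either (H2) or (H2$'$). Then there exist $\rho,\theta,\ep_0>0$ such that for $0<\ep<\ep_0$, problem \eqref{K} has exactly one solution with
\[
u\le\theta\quad\text{in }\R^3\setminus B_\rho(x_0).
\]
This solution is nondegenerate and has the form \eqref{form}.
\end{theorem}

Solutions of the form \eqref{form} tend to zero uniformly away from $x_0$, by the local boundedness estimate for subsolutions. So Theorem \ref{T1} contains the uniqueness assertion of \cite[Theorem 1.4]{LLPWX}. It is stronger even under \eqref{power}, since it rules out every other way of concentrating at $x_0$. It also applies to wells such as $1+|Ax|$ with $A$ invertible, $1+\max(x_1^2,x_2^4,|x_3|)$ and $1+e^{-1/|Ax|}$. Convexity cannot simply be dropped, see Remark \ref{rem}.

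\subsection{Global uniqueness results}
For globally convex potentials we do not need to assume concentration. We suppose:
\begin{itemize}
\item[(H3)] $V>0$ is convex on $\R^3$, $V(x)\to\infty$ as $|x|\to\infty$, and $|\na V|\le CV^{3/2}$ a.e.
\end{itemize}
The last inequality allows growth as fast as $e^{|x|^2}$. The minimum set of $V$ may be any nonempty compact convex set.

\begin{theorem}\label{T2}
Assume (H3). Then there exist $\theta,\ep_0>0$ such that for $0<\ep<\ep_0$, problem \eqref{K} has exactly one solution with
\begin{equation}\label{small}
\ep b\int_{\R^3}|\na u|^2\le\theta.
\end{equation}
It is nondegenerate and has the form \eqref{form}, with $x_\ep\to x_0$ replaced by $V(x_\ep)\to\min V$. In particular, if $b=0$, then \eqref{K} has exactly one solution.
\end{theorem}

For solutions of the form \eqref{form}, the left side of \eqref{small} is $O(\ep^2)$, so \eqref{small} is a weak restriction. For potentials of power growth we determine exactly when it can be removed.

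\begin{theorem}\label{T3}
Let $b>0$, and let $V$ be convex with $c(1+|x|)^m\le V\le C(1+|x|)^m$, where $m\ge1$. Let $\ep$ be sufficiently small.

(1) If $(3-p)m\le p-1$, then \eqref{K} has exactly one solution.

(2) If $(3-p)m>p-1$, then \eqref{K} has at least two solutions.
\end{theorem}

For example, for an anisotropic harmonic potential $1+|Ax|^2$, uniqueness holds precisely when $p\ge7/3$. Part (2) uses only the lower bound on $V$. Hence, if $b>0$ and $p<2$, condition \eqref{small} is needed for every $V$ satisfying (H3).

The case $b=0$ of Theorem \ref{T2} is a semiclassical analogue, for potentials, of Dancer's conjecture \cite{Da} on uniqueness in convex domains. That conjecture was recently proved for the planar Lane--Emden equation \cite{CLPZZ,BCDT}. We do not settle the case where $b=0$ and $\ep$ is arbitrary. Nor do we decide whether \eqref{small} can be removed for all $V$ satisfying (H3) when $p\ge3$. Saddle points of $V$, which are allowed in a variant of the uniqueness theorem of \cite{LLPWX}, are not considered here.

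The proofs have two parts. First we carry out a Lyapunov--Schmidt reduction, but we do not expand the reduced energy $J$. Instead we control the negative part of its Hessian by an inequality for convex functions, and find that $e^{KJ}$ is strictly convex for large $K$. This gives uniqueness among single-peak solutions.

Then we show that there are no other solutions. We split an arbitrary solution into isolated peaks and a remainder, and we split its Pohozaev identity accordingly. Each peak contributes a positive multiple of its interaction with the rest. The remainder also contributes positively, thanks to a sharp gradient bound for entire solutions of $-\De w+w=w^p$.

That gradient bound is of Modica type \cite{Mo}, with the radial ground state as the model, and we do not claim it as new. Comparisons with radial models are developed by Espinar, Gonz\'alez-Ib\'a\~nez and Mar\'in \cite{EGM} and by Sun \cite{Sun}, and the planar cubic case is in \cite[Theorem 3.1]{Cubic}. We include a short proof of the version we need. The idea of treating \eqref{K} as a Schr\"odinger equation with an unknown parameter is taken from \cite{LLPWX,DSZ}.

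\subsection{Organization of the paper and notations}
Section \ref{S2} contains preliminaries and Section \ref{S3} the reduction. Section \ref{S4} shows that solutions have a single peak. The three theorems are proved in Section \ref{S5}, and the gradient bound in Appendix \ref{SA}.

Integrals are over $\R^3$ unless stated otherwise, and $B_R=B_R(0)$. For a unit vector $e$, a subscript $e$ denotes the derivative in the direction $e$. If $F$ is convex, then $F_{ee}$ is a nonnegative measure. We use freely that solutions of \eqref{K} are bounded, tend to zero at infinity and satisfy $\int Vu^2<\infty$.

\section{Some preliminaries}\label{S2}

\subsection{The setting}
We refer to Theorem \ref{T1} as the \emph{local case} and to Theorem \ref{T2} as the \emph{global case}. In the global case $x_0$ is any minimum point of $V$. After a translation and a rescaling of $u$, $V$, $a$, $b$, we may assume that $x_0=0$ and $V(0)=1$.

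Let $Q$ be the unique positive radial $H^1$ solution of $-\De Q+Q=Q^p$, see \cite{Kw}. Recall that $Q'<0$, and that $Q(s)$ and $-Q'(s)$ are both asymptotic to $Ce^{-s}/s$. Put
\begin{equation}\label{U}
U=Q(\cdot/t_*),\qquad\text{where } t_*>0,\quad t_*^2=a+bt_*\|\na Q\|_2^2 .
\end{equation}
Then $-(a+b\int|\na U|^2)\De U+U=U^p$. By \cite[Theorem 1.2]{LLPWX}, or \cite{Kw} if $b=0$, the kernel in $H^1$ of
\[
\mathcal L\varphi=-\Big(a+b\int|\na U|^2\Big)\De\varphi-2b\Big(\int\na U\cdot\na\varphi\Big)\De U+\varphi-pU^{p-1}\varphi
\]
is spanned by $\pa_1U,\pa_2U,\pa_3U$.

We fix radii $0<5\rho<r$ such that $\min_{\pa B_\rho}V>1$ and such that $V$ is Lipschitz and $V\ge1$ in $B_{3r}$. We also require that $V$ be convex in $B_{3r}$ or, under (H2$'$), that the decomposition hold there, with
\begin{equation}\label{H2'}
|\na V|\le C|x|^{m-1},\qquad x\cdot\na V\ge c|x|^m\qquad\text{in }B_{3r}.
\end{equation}
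Finally, $r/\rho$ must be large in terms of $a,b,p,V_*$ and $\sup_{B_{5\rho}}V$. In the local case we achieve this by fixing $r$ and taking $\rho$ small. In the global case we fix $\rho$ with $\{V\le2\}\subset B_\rho$ and take $r$ large.

Set $W(x)=V(\ep x)$ and
\[
H=\Big\{w\in H^1:\ \|w\|^2:=\int(|\na w|^2+Ww^2)<\infty\Big\}.
\]
Then $u$ solves \eqref{K} if and only if $u(\ep\,\cdot)$ is a nonzero critical point of
\[
I(w)=\frac12\int(a|\na w|^2+Ww^2)+\frac b4\Big(\int|\na w|^2\Big)^2-\frac1{p+1}\int w_+^{p+1}.
\]
Let $\chi(x)=\chi_1(\ep x)$, where $\chi_1\in C_0^\infty(B_{2r})$, $0\le\chi_1\le1$ and $\chi_1=1$ on $B_r$. We write $\RR$ for any quantity that is $O(e^{-cr/\ep})$, with $c>0$ depending only on $a,b,p,V_*$. Negative powers of $\ep$ can be absorbed in $\RR$. We write $C_1$ for constants depending only on $a,b,p,V_*$ and $\sup_{B_{5\rho}}V$. Our requirement on $r/\rho$ is that
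\begin{equation}\label{rrho}
\RR=o(e^{-C_1\rho/\ep})
\end{equation}
for the finitely many such constants that occur below.

\subsection{A pointwise form of the Pohozaev identity}
Put $M=Q(0)$ and
\[
f(t)=t^p-t,\qquad \kappa=\frac{5-p}{2(p+1)}\in(0,1),\qquad \psi(t)=t^2-\kappa t^{p+1}.
\]
Define $g$ on $(0,M]$ by $g(Q(s))=Q'(s)^2$. Then $g(t)/t^2\to1$ as $t\to0$. Integrating the equation of $Q$ gives $\int f(Q)=0$, and the Pohozaev identity gives $\int\psi(Q)=0$.

\begin{proposition}\label{Pmod}
Let $w$ be a bounded positive solution of $-\De w+w=w^p$ in $\R^3$. Then $w\le M$ and $|\na w|^2\le g(w)$. If $|\na w|^2\equiv g(w)$, then $w$ is a translate of $Q$.
\end{proposition}

The proof is in Appendix \ref{SA}. The next lemma connects this bound with the Pohozaev density $\psi$.

\begin{lemma}\label{Lphi}
There is $\phi\in C^1(0,\infty)$ with $|\phi(t)|\le Ct$ and $|\phi'|\le C$, such that $\phi'>0$ on $(0,M)$ and
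\begin{equation}\label{phi}
\phi'g=\psi+\phi f\qquad\text{on }(0,M].
\end{equation}
\end{lemma}

\begin{proof}
We first check that $\psi/f$ is strictly decreasing on $(0,1)$ and on $(1,\infty)$. Its derivative has the sign of $-\kappa z^2+(2-p+\kappa p)z-1$, where $z=t^{p-1}$. This is negative for all $z>0$ provided that
\[
2-p+\kappa p-2\sqrt\kappa=(1-\sqrt\kappa)(2-p-p\sqrt\kappa)<0 .
\]
The last inequality is clear for $p\ge2$. For $1<p<2$ it holds because $2(p+1)(p^2\kappa-1)=(p-1)(2+4p-p^2)>0$.

For $0<t<M$ define
\[
\phi(t)=-\frac{\int_{\{Q>t\}}\psi(Q)}{\int_{\{Q>t\}}f(Q)}=-\frac{\int_{\{Q<t\}}\psi(Q)}{\int_{\{Q<t\}}f(Q)} .
\]
Since $s^2Q'(s)=-\int_0^sf(Q)\sigma^2\,d\sigma$, this says that $\dv(\phi(Q)\na Q)=\psi(Q)$, which is \eqref{phi}.

For $t>1$, the first quotient shows that $-\phi(t)$ is an average of $\psi/f$ over $(t,M)$, so $\psi/f+\phi>0$ at $t$. For $t<1$, the second shows that $-\phi(t)$ is an average of $\psi/f$ over $(0,t)$, so $\psi/f+\phi<0$ at $t$. In both cases $\psi+\phi f>0$, and at $t=1$ this quantity equals $1-\kappa>0$. Hence $\phi'>0$.

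As $t\to0$, the second quotient gives $\phi=O(t)$, and then \eqref{phi} gives $\phi'=O(1)$. Near $s=0$, both $Q$ and $\phi(Q)$ are smooth functions of $s^2$, and $Q''(0)\ne0$. So $\phi$ is $C^1$ up to $M$. We extend it affinely beyond $M$.
\end{proof}

In the rest of this section $W$ is any positive locally Lipschitz function and
\begin{equation}\label{NLS}
-\De u+Wu=u^p,\qquad u>0.
\end{equation}
Put $\lambda=W^{1/(p-1)}$, $v=u/\lambda$ and
\[
\D=\frac1{v^2}\Big(\psi(v)+\phi(v)f(v)-\phi'(v)\frac{|\na u|^2}{W\lambda^2}\Big).
\]
Since $\De u=-W\lambda f(v)$, direct differentiation gives
\begin{equation}\label{Did}
Wu^2-\kappa u^{p+1}=\dv\big(\lambda\phi(v)\na u\big)+Wu^2\D+O\Big(\frac{|\na W|}Wu|\na u|\Big).
\end{equation}
By the \emph{blow-up at $x$} we mean the function $z\mapsto u(x+W(x)^{-1/2}z)/\lambda(x)$.

\begin{lemma}\label{Lloc}
(1) Let $u$ solve \eqref{NLS} in $\R^3$, and let $\omega\ge1$ satisfy $|\na\omega|\le C_0\omega^{3/2}$. Suppose that $u^{p-1}/\omega$ attains its maximum at $\bar x$ and that $W\le\omega$ on $B_1(\bar x)$. Then $u^{p-1}\le C(p,C_0)\,\omega$.

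(2) Given $C_0,\tau>0$, there is $R>0$ with the following property. If \eqref{NLS}, $u^{p-1}\le C_0W$ and $|\na W|\le R^{-2}W^{3/2}$ hold in the ball of radius $RW(x)^{-1/2}$ about $x$, then $\D(x)\ge-\tau$.
\end{lemma}

\begin{proof}
(1) Otherwise, rescale a sequence of counterexamples at $\bar x$, with height $u(\bar x)$ and length $u(\bar x)^{-(p-1)/2}=o(\omega(\bar x)^{-1/2})$. The limit solves $-\De w=w^p$ in $\R^3$ with $0<w\le w(0)=1$. No such function exists for $p<5$, by Gidas and Spruck \cite{GS}.

(2) Take counterexamples with $R\to\infty$ and blow up at $x$. The rescaled potentials tend to $1$ locally uniformly. If $v(x)$ stays away from zero, a subsequence of the blow-ups converges in $C^1_{\rm loc}$ to a function $w$ as in Proposition \ref{Pmod}. By \eqref{phi}, $\D(x)$ tends to the value at $0$ of
\begin{equation}\label{Dlim}
\phi'(w)\,\frac{g(w)-|\na w|^2}{w^2}\ge0 .
\end{equation}

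If $v(x)\to0$, divide the blow-ups by $v(x)$. By Harnack's inequality they subconverge in $C^1_{\rm loc}$ to a positive entire solution of $\De h=h$ with $h(0)=1$. On the sphere $|z|=s$, the mean of $h$ is $s^{-1}\sinh s$, and the mean of $hz/s$ is $(s^{-1}\cosh s-s^{-2}\sinh s)\na h(0)$. Letting $s\to\infty$ gives $|\na h(0)|\le1$. Since $g(t)/t^2\to1$ and $0<\phi'\le C$ near zero, we again get $\liminf\D(x)\ge0$. In both cases we have a contradiction.
\end{proof}

\section{Finite dimensional reduction}\label{S3}

\subsection{The reduced energy}
Let $Z(x)=x\,\zeta_0(|x|)$, where $0\le\zeta_0\in C_0^\infty(0,1)$ and $\zeta_0\not\equiv0$. Put
\[
Z_y=Z(\cdot-y),\qquad \ell_y(w)=\int wZ_y\in\R^3,\qquad U^y=\chi\,U(\cdot-y).
\]
The matrix $\int Z_i\pa_jU$ is a nonzero multiple of the identity. For a small $\eta_1>0$ with $1+\eta_1<\min_{\pa B_\rho}V$, let
\[
Y=\{y:\ |\ep y|<\rho,\ V(\ep y)<1+\eta_1\}.
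\]
For $y\in\bar Y$ we have $\ell_y(U^y)=0$. By the implicit function theorem, if $w$ is close to $U^{y'}$, then $\ell_y(w)=0$ for some $y$ close to $y'$.

\begin{lemma}\label{Lred}
There are $\eta_1,\eta_2>0$ such that the following hold for small $\ep$ and $y\in\bar Y$.

(1) Let $L$ be $I''(w)$ with $\|w-U^y\|\le\eta_2$, or an average of such operators. For every $h\in H^*$ the problem
\[
L\varphi=h+\gamma\cdot Z_y,\qquad \ell_y(\varphi)=0
\]
has a unique solution $(\varphi,\gamma)\in H\times\R^3$, and $\|\varphi\|+|\gamma|\le C\|h\|_{H^*}$.

(2) There is a unique pair $(w_y,\beta_y)\in H\times\R^3$ with $\|w_y-U^y\|\le\eta_2$ and
\begin{equation}\label{proj}
I'(w_y)=\beta_y\cdot Z_y,\qquad\ell_y(w_y)=0.
\end{equation}
It is $C^1$ in $y$ with uniformly bounded derivative, and
\[
\|w_y-U^y\|+|\beta_y|\le C(V(\ep y)-1)+o(1).
\]

(3) We have $0<w_y\le Ce^{-c|x-y|}$ in $\R^3$, $|\na w_y|\le Cw_y$ within distance $2$ of $\supp\chi$, and $w_y\ge ce^{-C_1\rho/\ep}$ in $B_{4\rho/\ep}$. Moreover $\int_{|x|>r/(2\ep)}(|\na w_y|^2+Ww_y^2)=\RR$.
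\end{lemma}

\begin{proof}
(1) The map $I''$ is uniformly continuous on bounded sets, uniformly in $\ep$, and the problem is Fredholm of index zero. So it suffices to prove the estimate for $L=I''(U^y)$. If it fails, there are sequences with $\ep\to0$, $V(\ep y)\to1$, $\|h\|_{H^*}\to0$ and $\|\varphi\|+|\gamma|=1$. A weak limit $(\bar\varphi,\bar\gamma)$ of $(\varphi(\cdot+y),\gamma)$ satisfies $\mathcal L\bar\varphi=\bar\gamma\cdot Z$ and $\int\bar\varphi Z=0$. Pairing with $\pa_jU$ gives $\bar\gamma=0$, and then nondegeneracy gives $\bar\varphi=0$. Thus $\int(U^y)^{p-1}\varphi^2\to0$. Testing the equation with $\varphi$, and noting that the nonlocal terms are nonnegative, we get $\|\varphi\|\to0$. This is a contradiction.

(2) Since $|\na W|\le C\ep$ on $\supp\chi$, we have $\|I'(U^y)\|_{H^*}\le C(V(\ep y)-1)+o(1)$. For small $\eta_1$, the assertions follow from (1) by the contraction principle and the implicit function theorem.

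(3) With $c_y=a+b\int|\na w_y|^2$, equation \eqref{proj} reads
\begin{equation}\label{weq}
-c_y\De w_y+Ww_y=(w_y)_+^p+\beta_y\cdot Z_y .
\end{equation}
For small $\eta_1$ and $\ep$, local estimates show that $w_y$ is uniformly close to $U(\cdot-y)$ on $B_1(y)$, and that $(w_y)_+^{p-1}\le V_*/2$ outside a ball of fixed radius about $y$. The maximum principle gives positivity and decay. The remaining bounds follow from the Harnack and Caccioppoli inequalities.
\end{proof}

Put $J(y)=I(w_y)$. Fix a unit vector $e$, write $w=w_y$ and $\beta=\beta_y$, and let a dot denote the derivative in $y$ in the direction $e$. Differentiating $\ell_y(w_y)=0$ gives
\[
\ell_y(\dot w)=\int w\,\pa_eZ_y=-\ell_y(w_e),\qquad\text{so}\qquad J_e=\beta\cdot\int w\,\pa_eZ_y=-\beta\cdot\ell_y(w_e).
\]
The linear map $e\mapsto\ell_y(w_e)$ is invertible. Hence $J\in C^2$, and $w_y$ is a critical point of $I$ if and only if $\na J(y)=0$.

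\begin{lemma}\label{Lder}
For $y\in Y$,
\begin{align}
J_e&=\frac12\int\chi W_ew^2+\RR,\label{J1}\\
J_{ee}&\ge-\frac12\int W_e\,\pa_e(\chi^2w^2)-C\int\chi^2W_e^2w^2-\RR.\label{J2}
\end{align}
\end{lemma}

\begin{proof}
Testing \eqref{weq} with $\chi w_e$ gives \eqref{J1}, with the error term
\[
\int\Big[\chi_e\Big(\frac{c_y}2|\na w|^2+\frac12Ww^2-\frac{w^{p+1}}{p+1}\Big)-c_y(\na w\cdot\na\chi)w_e\Big].
\]
By Lemma \ref{Lred}, both this term and its derivative in $y$ are $\RR$. Therefore $J_{ee}=\int\chi W_ew\dot w+\RR$.

Now differentiate \eqref{weq} in $y$, and also in $x$. Since $\int\na w\cdot\na(\chi w_e)=\RR$, we obtain in $H^*$
\[
I''(w)\dot w=\dot\beta\cdot Z_y-\beta\cdot\pa_eZ_y,\qquad I''(w)(\chi w_e)=-\chi W_ew+\beta\cdot\pa_eZ_y+\RR .
\]
So $\varphi=\dot w+\chi w_e$ satisfies $\ell_y(\varphi)=0$ and $I''(w)\varphi=-\chi W_ew+\dot\beta\cdot Z_y+\RR$. Lemma \ref{Lred}(1) gives $\|\varphi\|\le C\|\chi W_ew\|_2+\RR$. Substituting $\dot w=\varphi-\chi w_e$ in the formula for $J_{ee}$ yields \eqref{J2}.
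\end{proof}

\subsection{Convexity of the reduced energy}
The following lemma bounds the oscillation of $F_e$ in all directions by the curvature of $F$ in the single direction $e$.

\begin{lemma}\label{Lconv}
Let $F$ be convex on a ball $B$ of radius $2$, with $|\na F|\le\Lambda$. Let $\bar F_e$ be the mean of $F_e$ over $B$. Then
\[
\int_B|F_e-\bar F_e|^2\le C\Lambda\,F_{ee}(B).
\]
\end{lemma}

\begin{proof}
By mollification on smaller balls, we may assume that $F$ is smooth. Let $x,z\in B$, $d=x-z$ and $x_t=z+td$. The Cauchy--Schwarz inequality for the nonnegative form $D^2F$ gives
\[
|F_e(x)-F_e(z)|^2\le\int_0^1D^2F(x_t)[d,d]\,dt\int_0^1F_{ee}(x_t)\,dt\le2\Lambda|d|\int_0^1F_{ee}(x_t)\,dt .
\]
Integrate over $x,z\in B$. Change variables from $x$ to $x_t$ when $t\ge\frac12$, and from $z$ to $x_t$ when $t<\frac12$.
\end{proof}

\begin{proposition}\label{PJ}
For small $\ep$, the function $J$ has exactly one critical point $y_0$ in $Y$. We have $V(\ep y_0)\to1$, the solution $w_{y_0}$ is nondegenerate, and
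\begin{equation}\label{mono}
(y-y_0)\cdot\na J(y)\ge0\qquad\text{for all }y\in Y.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{Lred}(2), $J(y)=I(U^y)+O((V(\ep y)-1)^2)+o(1)$. Hence
\[
J(y)=\text{const}+(V(\ep y)-1)\Big(\frac12\int U^2+O(\eta_1)\Big)+o(1).
\]
Since $V(\ep y)=1+\eta_1$ on $\pa Y$, the minimum of $J$ over $\bar Y$ is attained at an interior point $y_0$, and $V(\ep y_0)\to1$.

\emph{The convex case.} Here $Y$ is convex, and the first term in \eqref{J2} equals $\K/2$, where
\[
\K=\int\chi^2w^2\,dW_{ee}.
\]
Let $k$ be the mollification of $W_e$ at unit scale. Apply Lemma \ref{Lconv} with $\Lambda=C\ep$ on the balls $B_2(x)$. Since $w$ is comparable to $w(x)$ on $B_2(x)$, we get
\begin{equation}\label{moll}
\int\chi^2\big(|\na k|^2+|W_e-k|^2\big)w^2\le C\ep\K+\RR.
\end{equation}
Testing \eqref{weq} with $h^2w$ shows that, for Lipschitz $h$ with compact support and a fixed large $R$,
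\begin{align*}
c_y\int|\na h|^2w^2&=c_y\int|\na(hw)|^2+\int\Big(W-w^{p-1}-\frac{\beta\cdot Z_y}w\Big)h^2w^2\\
&\ge\frac{V_*}2\int h^2w^2-C\int_{B_R(y)}h^2w^2.
\end{align*}
Take $h=\chi(k-\bar k)$, where $\bar k$ is the mean of $k$ over $B_R(y)$. Poincar\'e's inequality on $B_R(y)$ and \eqref{moll} give
\[
\int\chi^2(W_e-\bar k)^2w^2\le C\ep\K+\RR .
\]
By \eqref{J1}, it follows that $\bar k^2\le CJ_e^2+C\ep\K+\RR$. Therefore \eqref{J2} becomes
\begin{equation}\label{J3}
J_{ee}\ge\Big(\frac12-C\ep\Big)\K-CJ_e^2-\RR.
\end{equation}

Since $\min_{\pa B_\rho}V>V(0)$, we have $V(z+\rho e)+V(z-\rho e)-2V(z)\ge c>0$ for all $z$ near $0$ and all $e$. Integrating in $z$ gives $V_{ee}(B_{2\rho})\ge c>0$, uniformly in $e$. So $\K\ge ce^{-C_1\rho/\ep}$ by Lemma \ref{Lred}(3). By \eqref{rrho} and \eqref{J3}, there is a constant $K>0$ with $J_{ee}+KJ_e^2>0$ in $Y$ for every $e$. Thus $e^{KJ}$ has positive definite Hessian in $Y$. This proves uniqueness, \eqref{mono} and $D^2J(y_0)>0$.

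\emph{The case (H2$'$).} By \eqref{H2'}, for any $z$ and for $x\in\supp\chi$,
\[
(y-z)\cdot\na W(x)\ge\ep^m\big(c|x|^m-C|x|^{m-1}(|x-y|+|z|)\big).
\]
By \eqref{J1} and the decay of $w$, for bounded $z$ we get $(y-z)\cdot\na J(y)>0$ once $|y|$ exceeds a constant. Taking $z=0$ shows that all critical points lie in a fixed ball. Taking $z=y_0$ gives \eqref{mono} outside a larger fixed ball $B_R$.

Let $y\in B_R$. The functions $\ep^{-m}V_0(\ep\,\cdot)$ are convex and comparable to $|x|^m$. The argument with second differences, now at a large fixed scale, shows that $V_0$ contributes at least $c\ep^m$ to the first term in \eqref{J2}. The contribution of $V_1$ is $o(\ep^m)$, and the other terms are $O(\ep^{2m})$. So $D^2J>0$ in $B_R$, and the same conclusions follow.

\emph{Nondegeneracy.} Let $I''(w_{y_0})\xi=0$. Write $\xi=\dot w+\varphi$ with $\ell_{y_0}(\varphi)=0$, where the dot is the derivative along a suitable vector $e\in\R^3$. Since $\beta_{y_0}=0$, we have $I''(w_{y_0})\varphi=-\dot\beta\cdot Z_{y_0}$. Lemma \ref{Lred}(1) gives $\varphi=0$ and $\dot\beta=0$. Hence $D^2J(y_0)e=0$, so $e=0$ and $\xi=0$.
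\end{proof}

\begin{remark}\label{rem}
Let $P=(x_1^2-4x_2^2)^2+x_2^4+x_3^4$ and $V=1+\min(P,1)$, so that $0$ is a strict minimum point and $V$ is analytic near $0$. Lemmas \ref{Lred} and \ref{Lder} do not use convexity. They give, locally uniformly,
\[
\ep^{-4}(J(y)-J(0))\to\frac12\int\big(P(x+y)-P(x)\big)U^2\,dx=c'P(y)+c''\De P(y),\qquad c',c''>0 .
\]
The limit is coercive and takes negative values, because $\De P(t,0,0)=-4t^2$. Since $J$ is even, it has two distinct local minimum points. So at least two solutions concentrate at $0$. Multiplicity of this kind goes back to \cite{Gr}.
\end{remark}

\section{The Pohozaev identity and the number of peaks}\label{S4}

In this section we apply Section \ref{S3} with $a=1$ and $b=0$, and we write $\de$ in place of $\ep$. Thus $W=V(\de\,\cdot)$ and $U=Q$. Put $\theta_0=(V_*/20)^{1/(p-1)}$.

\begin{proposition}\label{Pone}
Let $u\in H$ solve \eqref{NLS} in $\R^3$. In the local case, assume also that $u\le\theta_0$ outside $B_{\rho/\de}$. If $\de$ is small, then $u=w_{y_0}$.
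\end{proposition}

In the global case we agree, throughout this section, that $\chi\equiv1$ and $\RR=0$, except in the definition of $U^y$. In both cases $W\ge1$ and $|\na W|\le C\de W^{3/2}$ near $\supp\chi$.

\subsection{Decomposition of a solution}
Testing \eqref{NLS} with $u$ shows that $u^{p-1}>W$ somewhere. Lemma \ref{Lloc}(1), with $\omega=W$ in the global case and $\omega$ constant in the local case, gives
\[
u^{p-1}\le CW\qquad\text{in }\R^3.
\]
We shall use two standard facts. The first is Harnack's inequality on balls of radius $W^{-1/2}$: if $h\ge0$ and $|\De h|\le CWh$, then $|\na h|\le C\sqrt Wh$ on $\supp\chi$. This applies to $u$.

The second is Agmon's estimate. Suppose that $0\le h\in H$ and $(-\De+\frac{19}{20}W)h\le0$ outside a ball about $z$. Then $h$ decays like $e^{-c|x-z|}$. In the global case so does $W^nh$, for any fixed $n$, once $\de$ is small. To see this, use truncations of the weight $W^ne^{|x-z|/2}$, whose logarithmic gradient is at most $\frac34\sqrt W$, and then local boundedness on balls of radius $W^{-1/2}$.

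In the global case this decay justifies all the integrations by parts below, and it shows that \eqref{J1} holds with $\chi\equiv1$ and $\RR=0$. In the local case it shows that $u$ and its energy are $\RR$ outside $B_{r/(2\de)}$.

Define
\[
\C=\{u^{p-1}>W/20\},\qquad S=-\De+W-u^{p-1}\one_{\R^3\setminus\C}.
\]
The set $\C$ is nonempty and bounded, and it lies in $B_{\rho/\de}$ in the local case. The operator $S$ is symmetric, its potential is at least $\frac{19}{20}W$, and $Su=u^p\one_\C$.

Let $\eta>0$ be small. We call $z$ a \emph{peak} if
\[
W(z)\le1+\eta\qquad\text{and}\qquad |u-Q(\cdot-z)|\le\eta\quad\text{in }B_{1/\eta}(z).
\]
All peaks lie in $B_{\rho/\de}$. Let $y_1,\dots,y_k$ be a maximal family of peaks with mutual distances at least $1$; we allow $k=0$. Then the mutual distances are at least $1/\eta$, and $k\le C\de^{-3}$. Set
\[
\C_i=\C\cap B_{1/\eta}(y_i)\quad(1\le i\le k),\qquad \C_0=\C\setminus\bigcup_{i\ge1}\C_i,\qquad u_i=S^{-1}(u^p\one_{\C_i})\quad(0\le i\le k).
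\]
For $i\ge1$, $\C_i$ lies in a ball about $y_i$ whose radius does not depend on $\eta$. So the sets $\C_i$ are disjoint, $u_i\ge0$, and $u=\sum_{i=0}^ku_i$. We measure the interaction of the peaks with the rest of the solution by
\[
X_i=\int Wu_i(u-u_i)\quad(i\ge1),\qquad X=\sum_{i\ge1}X_i .
\]

We write $o_\eta(1)$ for quantities that tend to zero as $\eta$ and $\de$ both tend to zero, and $o(1)$ for those that tend to zero as $\de\to0$ with $\eta$ fixed. Both are uniform in $u$ and $i$. Constants $C$ do not depend on $\eta$.

\begin{lemma}\label{Ldec}
(1) For $i\ge1$ we have $\|u_i-U^{y_i}\|=o_\eta(1)$ and $u_i\le Ce^{-c|x-y_i|}$. On $\supp\chi$, the same decay holds for $W^nu_i$, for any fixed $n$.

(2) For $i\ge0$ we have $u_i\ge u/2$ on $\C_i$, and $|\na u_i|\le C\sqrt Wu_i$ on $\supp\chi$.

(3) For $i\ge1$ and any fixed $c>0$,
\begin{align}
\int_{\C\setminus\C_i}u^pu_i=\int_{\C_i}u^p(u-u_i)&=o_\eta(1)X_i,\label{core}\\
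\int e^{-c|x-y_i|}Wu_i(u-u_i)&=o_\eta(1)X_i.\label{loc}
\end{align}
\end{lemma}

\begin{proof}
(1) The decay follows from Agmon's estimate, since $u_i\le u\le C$ near $\C_i$. Put $q=Q^{p-1}\one_{\{Q^{p-1}\le1/20\}}$. As $\eta,\de\to0$, the functions $u_i(\cdot+y_i)$ converge in $C^1_{\rm loc}$ to the decaying solution of
\[
(-\De+1-q)h=Q^p\one_{\{Q^{p-1}>1/20\}},
\]
which is $Q$. The tails are uniformly small in $H$ by Caccioppoli's inequality.

(2) For $i\ge1$, the first assertion follows from the convergence just proved. Points of $\C_0$ are at distance at least $1/\eta$ from all the $y_j$, so $\sum_{j\ge1}u_j=o_\eta(1)$ on $\C_0$. This gives the first assertion for $i=0$. Consequently $|\De u_i|\le CWu_i$, and the gradient bound follows.

(3) The first equality in \eqref{core} is the symmetry of $S$. For the rest, it suffices to show that for every fixed $R$,
\begin{equation}\label{sup}
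\sup_{B_R(y_i)}(u-u_i)=o_\eta(1)X_i.
\end{equation}
We may assume that $h=u-u_i$ is positive. It solves $Sh=0$ in $B_{1/\eta}(y_i)$. As $\eta,\de\to0$, the functions $h(\cdot+y_i)/h(y_i)$ subconverge to a positive entire solution of $\De h_\infty=(1-q)h_\infty$.

The spherical mean $\bar h$ of $h_\infty$ satisfies $(s\bar h)''=(1-q)s\bar h$. So $s\bar h$ is increasing, and since $q$ decays exponentially, $s\bar h\ge ce^s$ for large $s$. Hence $\int Qh_\infty=\infty$. By Fatou's lemma, $X_i/h(y_i)\to\infty$. Harnack's inequality now gives \eqref{sup}.
\end{proof}

Let $y_0$ be the critical point from Proposition \ref{PJ}, and put
\[
G=W+\tfrac12(x-y_0)\cdot\na W .
\]
In the convex case, $(x-y_0)\cdot\na W\ge W-W(y_0)$. Under (H2$'$) we use \eqref{H2'} and the boundedness of $y_0$. In either case there is $c_0>0$ such that
\begin{equation}\label{G}
G\ge W+c_0(W-1)-o(1)\ge W/2\qquad\text{on }\supp\chi.
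\end{equation}
Multiplying \eqref{NLS} by $\chi((x-y_0)\cdot\na u+u/2)$ gives the Pohozaev identity $\int\chi(Gu^2-\kappa u^{p+1})=\RR$. We write it as
\begin{equation}\label{Poh}
\sum_{i=0}^kT_i=\RR,\qquad T_i=\int\chi\,u_i\,(Gu-\kappa u^p),
\end{equation}
and we estimate each $T_i$ from below.

\subsection{The contribution of the remainder}

\begin{lemma}\label{LT0}
For each small $\eta$ there is $c_\eta>0$ such that, if $\de$ is small and $\C_0\neq\emptyset$, then
\[
T_0\ge c_\eta-o_\eta(1)X-\RR.
\]
\end{lemma}

\begin{proof}
Put $\Xi=\D+c_0(1-1/W)$ and $N=\int\chi\,\Xi_+Wu_0u$. By Lemma \ref{Lloc}(2), $\Xi\ge-o(1)$ on $\supp\chi$. Multiply \eqref{Did} by $\chi u_0/u$ and use \eqref{G}. This gives
\begin{equation}\label{T0a}
T_0\ge N-o(1)\int Wu_0u+\int\chi\frac{u_0}u\dv\big(\lambda\phi(v)\na u\big).
\end{equation}

\emph{Step 1: the last term.} Let $j=u\na u_0-u_0\na u$. Then $\na(u_0/u)=j/u^2$ and $|j|\le C\sqrt Wu_0u$ on $\supp\chi$. The equations for $u$ and $u_0$ give
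\[
\dv j=u^p\big(u_0\one_{\C\setminus\C_0}-(u-u_0)\one_{\C_0}\big).
\]
By \eqref{core}, $\int|\dv j|=o_\eta(1)X$.

Let $\Theta$ be a primitive of $\phi(t)/t^2$. Then $|\Theta(t)|\le C(1+|\log t|)$, so $\Theta(v)$ is bounded on $\C$. Moreover
\[
\frac{\lambda\phi(v)\na u}{u^2}=\na\big(\Theta(v)\big)+\frac{\phi(v)}v\na\log\lambda=\na\big(\Theta(v)\big)+O(\de\sqrt W).
\]
After two integrations by parts, the last term in \eqref{T0a} equals
\[
\int\Theta(v)\dv j+O(\de)\int Wu_0u+\RR .
\]
Testing the equation of $u_0$ with $u_0$ gives $\int Wu_0^2\le C\int_{\C_0}Wu^2$. Also $\int Wu_0(u-u_0)\le X$. Hence
\begin{equation}\label{T0b}
T_0\ge N-o(1)\int_{\C_0}Wu^2-o_\eta(1)X-\RR.
\end{equation}

\emph{Step 2: a lower bound for $N$.} We claim that there are $R,c>0$, depending on $\eta$, with the following property. For small $\de$ and every $x\in\C_0$, the mean of $\Xi_+$ over the ball $B^x$ of radius $RW(x)^{-1/2}$ about $x$ is at least $c$.

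If not, there are $\de_n\to0$, solutions, and points $x_n\in\C_0$ such that, in the blow-up variables at $x_n$, $\Xi_+\to0$ in $L^1_{\rm loc}$. The blow-ups subconverge to a bounded positive entire solution $w$ of $-\De w+w=w^p$. The limit of $\Xi$ is the sum of \eqref{Dlim} and $c_0\lim(1-1/W(x_n))$. Both terms are nonnegative, so both vanish. Thus $W(x_n)\to1$, and by Proposition \ref{Pmod}, $w=Q(\cdot-z)$ for some $z$.

Since $w(0)^{p-1}\ge1/20$, $|z|$ is bounded independently of $\eta$. For large $n$ the point $x_n+z$ is a peak, so it lies within distance $1$ of some $y_i$. Then $x_n\in\C_i$, which is a contradiction. The claim follows.

For $x\in\C_0$ we have $u_0(x)\ge u(x)/2$. On the ball with the same centre as $B^x$ and five times the radius, each of $u_0$, $u$, $W$ is comparable to its value at $x$, with constants depending on $\eta$. Vitali's covering lemma gives $N\ge c\int_{\C_0}Wu^2$. A single ball gives
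\[
N\ge cW(x)^{\frac2{p-1}-\frac12}\ge c ,
\]
because $p<5$. Here $c$ depends on $\eta$ but not on $\de$. The lemma now follows from \eqref{T0b}.
\end{proof}

\subsection{The contribution of a peak}

\begin{lemma}\label{LTi}
If $\eta$ and $\de$ are small, then $T_i\ge\frac13X_i-\RR$ for $1\le i\le k$.
\end{lemma}

\begin{proof}
Write
\[
T_i=P_i+\int\chi Gu_i(u-u_i)-\kappa\int\chi u_i(u^p-u_i^p),\qquad P_i=\int\chi(Gu_i^2-\kappa u_i^{p+1}).
\]
By \eqref{G}, the second term is at least $X_i/2-\RR$. Outside $\C$ we have
\[
\kappa(u^p-u_i^p)\le\kappa pu^{p-1}(u-u_i)\le\tfrac1{10}W(u-u_i),
\]
since $\kappa p<2$. The integral of $u_i(u^p-u_i^p)$ over $\C$ is $o_\eta(1)X_i$, by \eqref{core}. So it remains to prove that
\begin{equation}\label{Pi}
P_i\ge-o_\eta(1)X_i-\RR.
\end{equation}

\emph{Step 1: the equation of $u_i$.} Let $E=-\De u_i+Wu_i-u_i^p$ and $\sigma=\min(1,p-1)$. We claim that
\begin{equation}\label{E}
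|E|\le CWu_i^\sigma(u-u_i).
\end{equation}
On $\C_i$ we have $E=u^p-u_i^p$ and $c\le u_i\le u\le C$, so \eqref{E} holds there. Outside $\C$ we have $E=(u^{p-1}-u_i^{p-1})u_i$. On $\C\setminus\C_i$ we have $E=-u_i^p$ and $u_i\le u/2$.

At points outside $\C$ where $u_i>u/2$, we get $|E|\le Cu_i^{p-1}(u-u_i)$, and $u_i$ is bounded. At all remaining points $u_i\le u/2$, so
\[
|E|\le u^{p-1}u_i\le2u^{p-1-\sigma}u_i^\sigma(u-u_i),
\]
and $u^{p-1-\sigma}\le1+u^{p-1}\le CW$. This proves \eqref{E}.

Choose $y\in Y$ near $y_i$ with $\ell_y(u_i)=0$. Multiplying the definition of $E$ by $\chi((x-y)\cdot\na u_i+u_i/2)$ gives
\[
P_i=\frac12\int Au_i^2-\int\chi E\Big((x-y)\cdot\na u_i+\frac{u_i}2\Big)+\RR,\qquad A:=\chi\,(y-y_0)\cdot\na W.
\]
On $\supp\chi$ we have $(1+|x-y|)\sqrt Wu_i^\sigma\le Ce^{-c|x-y_i|}$. So the second integral is $o_\eta(1)X_i$, by \eqref{E}, Lemma \ref{Ldec}(2) and \eqref{loc}.

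Let $w=w_y$. By \eqref{J1} and \eqref{mono},
\[
\frac12\int Aw^2=(y-y_0)\cdot\na J(y)+\RR\ge-\RR .
\]
Hence \eqref{Pi} will follow once we show that
\begin{equation}\label{dual}
\int A(u_i^2-w^2)=o_\eta(1)X_i.
\end{equation}

\emph{Step 2: proof of \eqref{dual}.} Let
\[
L=\int_0^1I''(tu_i+(1-t)w)\,dt=-\De+W-\tilde q,\qquad 0\le\tilde q\le Ce^{-c|x-y|}.
\]
Then $L(u_i-w)=E-\beta_y\cdot Z_y$ and $\ell_y(u_i-w)=0$. Since $(-\De+W)u_i\ge0$, we have
\begin{equation}\label{super}
(-\De+W)u_i^s\ge(1-s)Wu_i^s\qquad\text{for }0<s<1.
\end{equation}
Comparison outside a large fixed ball about $y$ gives $w\le Cu_i^{1-\sigma/4}$. Since $|y-y_0|\le2\rho/\de$, we have $|A|\le C\chi W^{3/2}$. Together with Lemma \ref{Ldec}(1), this yields
\[
|A(u_i+w)|\le C\chi Wu_i^{1-\sigma/2}.
\]
In particular, $A(u_i+w)$ is bounded in $H^*$. By Lemma \ref{Lred}(1), there is a uniformly bounded pair $(\zeta,\gamma)\in H\times\R^3$ with
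\[
L\zeta=A(u_i+w)+\gamma\cdot Z_y,\qquad\ell_y(\zeta)=0.
\]
Interior estimates bound $\zeta$ on a large fixed ball about $y$. Outside that ball we compare with \eqref{super}, taking $s=1-\sigma/2$. The result is $|\zeta|\le Cu_i^{1-\sigma/2}$ in $\R^3$. By the symmetry of $L$, and by \eqref{E} and \eqref{loc},
\[
\Big|\int A(u_i^2-w^2)\Big|=\Big|\int\zeta E\Big|\le C\int u_i^{\sigma/2}\,Wu_i(u-u_i)=o_\eta(1)X_i .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pone}]
Fix $\eta$ small, and then take $\de$ small. If $\C_0\ne\emptyset$, then \eqref{Poh} and Lemmas \ref{LT0} and \ref{LTi} give $c_\eta+X/4\le\RR$, which is impossible. So $\C_0=\emptyset$, $u_0=0$ and $k\ge1$.

Now \eqref{Poh} and Lemma \ref{LTi} give $X\le\RR$. Suppose that $k\ge2$. Then $X\ge\int Wu_1u_2$. This integral is positive, and in the local case it is at least $ce^{-C_1\rho/\de}$ by Harnack's inequality. We get a contradiction with $\RR=0$ in the global case, and with \eqref{rrho} in the local case.

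Hence $u=u_1$. By Lemma \ref{Ldec}(1), there is $y\in Y$ with $\ell_y(u)=0$ and $\|u-U^y\|\le\eta_2$. Lemma \ref{Lred}(2) gives $u=w_y$ and $\beta_y=0$. By Proposition \ref{PJ}, $y=y_0$.
\end{proof}

\section{Proof of the main results}\label{S5}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
We return to the given $a$ and $b$. By Lemma \ref{Lred} and Proposition \ref{PJ}, $u_\ep=w_{y_0}(\cdot/\ep)$ is a nondegenerate solution of \eqref{K} of the stated form, with $x_\ep=\ep y_0$. For any fixed $\theta>0$, it belongs to the stated class when $\ep$ is small.

Let $u$ be any solution in that class, and define $\de>0$ by
\begin{equation}\label{delta}
\de^2=\ep^2a+\ep b\int|\na u|^2,\qquad\text{so that}\qquad-\de^2\De u+Vu=u^p.
\end{equation}
We claim that, given $\de_1>0$, we have $\de<\de_1$ if $\theta\le\theta_0$ and $\ep_0$ are small. In the global case this is immediate from \eqref{small}.

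In the local case, suppose that $\de\ge\de_1$. The maximum of $u$ exceeds $V_*^{1/(p-1)}$, so it is attained in $B_\rho$. Apply Lemma \ref{Lloc}(1) to $\de^{-2/(p-1)}u$, with potential $\de^{-2}V$ and constant $\omega$. We get $\de^{-2}u^{p-1}\le C(\de_1)$. Harnack's inequality in $B_{2\rho}$ then gives $V_*^{1/(p-1)}\le\max u\le C(\de_1)\theta$, which is false for small $\theta$. This proves the claim.

So Proposition \ref{Pone} applies to $u(\de\,\cdot)$. In the rest of the proof, $o(1)$ refers to $\de_1\to0$. There is a point $z$ with $V(\de z)=1+o(1)$ such that $u(\de\,\cdot)$ is within $o(1)$ of $\chi_1(\de\,\cdot)Q(\cdot-z)$ in the energy norm. By \eqref{delta}, the ratio $t=\de/\ep$ satisfies
\[
t^2=a+bt\big(\|\na Q\|_2^2+o(1)\big).
\]
Comparing with \eqref{U}, we get $t=t_*+o(1)$. Therefore $\|u(\ep\,\cdot)-U^{tz}\|=o(1)$ and $V(\ep tz)=1+o(1)$.

If $\de_1$ is small, there is thus $y\in Y$ with $\ell_y(u(\ep\,\cdot))=0$ and $\|u(\ep\,\cdot)-U^y\|\le\eta_2$. Lemma \ref{Lred}(2) and Proposition \ref{PJ} give $u(\ep\,\cdot)=w_{y_0}$, that is, $u=u_\ep$.
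\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Convexity gives $|\na V|\le C(1+|x|)^{m-1}$, so (H3) holds.

(1) By Theorem \ref{T2}, it suffices to exclude solutions that violate \eqref{small}. Let $u$ be such a solution and define $\de$ by \eqref{delta}, so that $\de^2>\theta$. Put
\[
\mu=\de^{2/(m+2)},\qquad\tilde u(x)=\mu^{-m/(p-1)}u(\mu x),\qquad W(x)=\mu^{-m}V(\mu x).
\]
Then $\tilde u$ solves \eqref{NLS}. Since $\mu$ is bounded below and $0$ is a minimum point of $V$,
\[
c|x|^m\le W\le C(1+|x|)^m,\qquad|\na W|\le C(1+|x|)^{m-1},\qquad x\cdot\na W\ge W-W(0)\ge0,
\]
with constants independent of $u$ and $\ep$. Lemma \ref{Lloc}(1) with $\omega=1+W$ gives $\tilde u^{p-1}\le C(1+W)$. In particular, $\tilde u$ and $\na\tilde u$ are locally uniformly bounded.

As $|x|\to\infty$, $|\na W|W^{-3/2}\to0$ uniformly. By \eqref{Did} and Lemma \ref{Lloc}(2), there is a fixed $R$ such that for $|x|\ge R$,
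\[
W\tilde u^2-\kappa\tilde u^{p+1}+\tfrac12(x\cdot\na W)\tilde u^2\ge\dv\big(\lambda\phi(v)\na\tilde u\big)+\tfrac18W\tilde u^2 ,
\]
where $v=\tilde u/\lambda$. By the Pohozaev identity, the integral of the left side over $\R^3$ is zero. Its integral over $B_R$ is bounded, and so is the flux of $\lambda\phi(v)\na\tilde u$ through $\pa B_R$. Hence $\int W\tilde u^2\le C$, and
\[
\int|\na\tilde u|^2\le\int\tilde u^{p+1}\le C\int(1+W)\tilde u^2\le C .
\]
The hypothesis $(3-p)m\le p-1$ is equivalent to $\frac{2m}{p-1}+1\le m+2$. Therefore
\[
\int|\na u|^2\le C\mu^{\frac{2m}{p-1}+1}\le C\mu^{m+2}=C\de^2 .
\]
Now \eqref{delta} gives $\de^2\le\ep^2a+C\ep b\de^2$. For small $\ep$ this contradicts $\de^2>\theta$.

(2) Write $A_1=\int|\na u|^2$ and $A_2=\int Vu^2$. For every $R>0$, Sobolev's inequality and the lower bound on $V$ give $\int u^2\le C(R^2A_1+R^{-m}A_2)$. Optimizing in $R$ and using the Gagliardo--Nirenberg inequality, we get
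\[
\int|u|^{p+1}\le CA_1^{\frac{p+1}2-\nu}A_2^\nu,\qquad\nu=\frac{5-p}{2(m+2)}.
\]
The hypothesis $(3-p)m>p-1$ is equivalent to $\frac12(\frac{p+1}2-\nu)+\nu<1$. By Young's inequality, the functional
\[
I_\ep(u)=\frac{\ep^2a}2A_1+\frac{\ep b}4A_1^2+\frac12A_2-\frac1{p+1}\int u_+^{p+1}
\]
is coercive on $\{u\in H^1:A_2<\infty\}$. This space embeds compactly in $L^{p+1}$, so $I_\ep$ has a minimizer.

Fix $0\le\varphi\in C_0^\infty$ with $\frac12\int V\varphi^2-\frac1{p+1}\int\varphi^{p+1}\le-2$. For small $\ep$ we have $\min I_\ep\le I_\ep(\varphi)\le-1$. So the minimizer is a nonzero critical point, and it is positive by the maximum principle. It differs from the solution $u_\ep$ of Theorem \ref{T2}, because $I_\ep(u_\ep)=O(\ep^3)$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{Pmod}}\label{SA}

For $\alpha>M$ and real $n\ge3$, let $q=q_{\alpha,n}$ solve
\[
q''+\frac{n-1}sq'+f(q)=0,\qquad q(0)=\alpha,\quad q'(0)=0.
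\]
By Kwong \cite{Kw}, for $n=3$ and every $\alpha>M$, the function $q$ decreases strictly until it reaches zero, with nonzero slope. By continuous dependence, the same holds for $n$ close to $3$, uniformly for $\alpha$ in compact subsets of $(M,\infty)$. Define $g_{\alpha,n}$ on $[0,\alpha]$ by $g_{\alpha,n}(q)=(q')^2$, and put
\[
\Gamma_{\alpha,n}=\{(t,z):\ 0\le t\le\alpha,\ 0\le z\le g_{\alpha,n}(t)\}.
\]
Let $\Sigma$ be the closure of $\{(w(x),|\na w(x)|^2):x\in\R^3\}$. It is compact.

The energy of the ordinary differential equation is decreasing, so $g_{\alpha,3}(t)\ge g_{\alpha,3}(0)-2\int_0^tf$. Moreover $g_{\alpha,3}(0)\to\infty$ as $\alpha\to\infty$. Indeed, $\alpha^{-1}q(\alpha^{-(p-1)/2}\,\cdot)$ converges to a radial solution of $-\De h=h^p$, which has a simple zero because $p<5$. So for some large $\alpha_2$ and all $n$ near $3$, the set $\Sigma$ lies in $\Gamma_{\alpha_2,n}$ and does not touch the graph of $g_{\alpha_2,n}$.

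Fix $\alpha_1\in(M,\alpha_2)$ and $n>3$ close to $3$. We claim that $\Sigma\subset\Gamma_{\alpha_1,n}$. Otherwise, decrease $\alpha$ from $\alpha_2$ until $\Sigma$ first touches the graph of $\hat g=g_{\alpha,n}$. After replacing $w$ by a limit of its translates, we have a solution with $0\le w\le\alpha$ such that
\[
\Phi:=|\na w|^2-\hat g(w)\le0,\qquad\Phi(0)=0 .
\]
We distinguish three cases according to the value $t=w(0)$.

If $t=0$, then $\na w(0)=0$, while $\hat g(0)>0$. This is impossible.

If $t=\alpha$, let $-\mu_j\le0$ be the eigenvalues of $D^2w(0)$. Near $\alpha$ we have $\hat g(\tau)\sim\frac2nf(\alpha)(\alpha-\tau)$. So $\Phi\le0$ forces $\mu_j\le f(\alpha)/n$ for $j=1,2,3$. But $\sum_j\mu_j=f(\alpha)>0$ and $n>3$, which is a contradiction.

If $0<t<\alpha$, then $\na w(0)\ne0$. The condition $\na\Phi(0)=0$ says that $\na w(0)$ is an eigenvector of $D^2w(0)$ with eigenvalue $\hat g'/2$. Put $h=f+\hat g'/2$. The other two eigenvalues add up to $-h$, so $|D^2w|^2\ge\hat g'^2/4+h^2/2$ at $0$. The radial equation gives $h=(n-1)\sqrt{\hat g}/s>0$, where $q(s)=t$. Differentiating in $t$, we get $2\hat gh'=h\hat g'+2h^2/(n-1)$. Hence, at $0$,
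\[
0\ge\De\Phi=2|D^2w|^2-2h'\hat g+\hat g'f\ge h^2-\frac{2h^2}{n-1}>0 .
\]
This is again a contradiction, and the claim is proved.

Letting $n\downarrow3$ and then $\alpha_1\downarrow M$, we obtain $w\le M$, and $|\na w|^2\le g(w)$ wherever $w<M$. Where $w=M$, both sides vanish.

Finally, suppose that $|\na w|^2\equiv g(w)$, and put $d=Q^{-1}(w)$. Then $|\na d|=1$ wherever $d>0$. Following the flow of $-\na d$, we see that the set $\{d=0\}$ is nonempty and that $d$ is the distance to it. Let $d(y)=0$. As in the second case above, the eigenvalues of $-D^2w(y)$ are at most $f(M)/3$ and add up to $f(M)$. So they are all positive, and $y$ is isolated in $\{d=0\}$. Thus $w=Q(\cdot-y)$ near $y$, and hence everywhere by analyticity. \qed

\end{document}
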